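\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\BAut}{BAut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}

\title{A short proof of Sogabe's theorem\\ on continuous fields of the Cuntz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sogabe attached a Dadarlat--Pennig class to every continuous field of $\cO_{n+1}$ over a finite CW complex, and showed that it vanishes exactly for the fields obtained from vector bundles.
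Using the Fredholm index of a row of Cuntz isometries, we give a short proof of this theorem and of the weak homotopy equivalence needed to define the class.
\end{abstract}

\section{Introduction}

The subject of this paper is T.~Sogabe's invariant \cite{S1} for continuous fields of the Cuntz algebra $\cO_{n+1}$ over a finite CW complex $X$.
M.~Dadarlat proved that these fields are locally trivial \cite{D2}, and he classified the Cuntz--Pimsner algebras $\cO_F$ of vector bundles $F$ \cite{D1}.
M.~Izumi and Sogabe \cite{IS} considered the larger family of fields $\cO_F\otimes M_{(n)}$, where $F$ has rank $nr+1$ with $r$ prime to $n$, and $M_{(n)}$ is the UHF algebra which inverts the integers prime to $n$.
The main theorem of \cite{S1} says that this family is the zero set of the invariant.
Our aim is to give a short proof of that theorem, including the construction of the invariant.

We first recall the original route.
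Let $E_{n+1}$ be the Cuntz--Toeplitz algebra and let $D$ be a strongly self-absorbing C*-algebra in the UCT class.
Sogabe shows that the natural homomorphism
\[
q:\Aut(E_{n+1}\otimes D)\to\Aut(\cO_{n+1}\otimes D)
\]
is a weak homotopy equivalence.
A field of $\cO_{n+1}\otimes D$ therefore lifts uniquely to a field of $E_{n+1}\otimes D$.
The invariant $\mathfrak b_D$, whose idea he attributes to Izumi, is the class of the ideal of this lift in the group $E^1_D(X)$ of Dadarlat and U.~Pennig \cite{DP}.
His proof of the equivalence compares both groups with endomorphism semigroups.
It uses several fibrations, the UCT for $\operatorname{Ext}$ and Paschke duality, and it relies on the results and proofs of his earlier paper \cite{ST}.
He then finds the zero set by means of mapping cones in $KK_X$-theory and the classification of purely infinite $C(X)$-algebras.
The sequel \cite{S2} takes both results as input.
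The later papers \cite{S3, PeS} study bundles and extensions of more general Kirchberg algebras through Spanier--Whitehead duality.

Our proof rests on one observation.
A unital extension of a Cuntz algebra by $C(X)\otimes\K\otimes D$ is determined by an index in the ring $K_0(C(X)\otimes D)$, and for the Cuntz--Toeplitz extension this index is invertible.
An automorphism of the ideal can thus move it to any other index with the same value at a base point.
This lets us lift trivializations directly (Proposition \ref{lift}), and both the injectivity and the surjectivity of $\pi_k(q)$ follow for all $k$ at once (Theorem \ref{whe}).
For the zero set (Theorem \ref{main}), a trivial ideal gives one relation in $K_0$.
That relation gives a unital homomorphism from some $\cO_F$, and any unital homomorphism between two fields of $\cO_{n+1}$ forces them to be isomorphic.
We use no $KK_X$-theory, no computation of $\operatorname{Ext}$-groups or relative commutants, and no result of \cite{S1, ST}.
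Beyond standard facts, we quote only the theorems collected in Section 2, all of which are also used in \cite{S1}.

Several ingredients are borrowed.
The classification of extensions of a Cuntz algebra by an index is due, for the ideal $\K$, to M.~Pimsner and S.~Popa \cite{PP} and to W.~Paschke and N.~Salinas \cite{PS}.
Sogabe uses this index, together with an automorphism of the ideal, to compare $E_{nr+1}\otimes M_{(n)}$ with $E_{n+1}\otimes M_{(n)}$ \cite[Proposition 4.4, Lemma 4.6]{S1}.
That is the argument closest to ours, and our point is that a version of it with parameters replaces the whole of \cite[Section 3]{S1}.
Trivializing a field by an absorption theorem in order to contract its clutching function is also his method \cite{S1, ST}.
Detecting homomorphisms out of $\cO_F$ by the class $1-[F]$ goes back to \cite{D1}.

\section{Preliminaries}

\subsection{Notation and extensions}

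We write $\K$ for the compact operators on $\ell^2$.
For a C*-algebra $I$, let $\pi:\cM(I)\to\cQ(I)=\cM(I)/I$ be the quotient map of the multiplier algebra, and let $\delta:K_1(\cQ(I))\to K_0(I)$ be the index map.
If $I$ is stable, then $K_*(\cM(I))=0$ \cite[Proposition 12.2.1]{Bl}, so $\delta$ is bijective.
A nondegenerate $*$-homomorphism $\gamma:I\to I'$ extends to the multiplier algebras and induces $\tilde\gamma:\cQ(I)\to\cQ(I')$.

A rectangular matrix $s$ over a unital C*-algebra is \emph{unitary} if $s^*s$ and $ss^*$ are identity matrices.
For $n\geq1$, the algebra $\cO_{n+1}$ is universal for a unitary row $\mathbb S=(S_1,\dots,S_{n+1})$, and $E_{n+1}$ is universal for a row $\mathbb T=(T_1,\dots,T_{n+1})$ with $\mathbb T^*\mathbb T=1_{n+1}$.
The minimal projection $e=1-\mathbb T\mathbb T^*$ generates an essential ideal $\K\subset E_{n+1}$ with quotient $\cO_{n+1}$.
The algebra $\cO_{n+1}$ is nuclear, simple and purely infinite.
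The groups $K_0(\cO_{n+1})=\Z/n\Z$ and $K_0(E_{n+1})=\Z$ are generated by the units, and both $K_1$-groups vanish (see \cite{C, Pim}).

Let $D\neq\mathbb C$ be strongly self-absorbing \cite{TW}.
Then $D$ is unital, separable, simple and nuclear, so $\K\otimes D$ is the only non-trivial ideal of $E_{n+1}\otimes D$.
The UHF algebra $M_{(n)}$ is the tensor product of the algebras $\M_{\ell^\infty}$ over the primes $\ell\nmid n$.
It is strongly self-absorbing, and $K_0(M_{(n)})$ is the ring $\Z_{(n)}$ of fractions with denominator prime to $n$.
The Kirchberg--Phillips theorem \cite[Theorem 4.2.4]{Ph} gives
\begin{equation}\label{KP}
\cO_{nr+1}\otimes M_{(n)}\cong\cO_{n+1}\qquad(r\geq1,\ \gcd(n,r)=1).
\end{equation}
Together with \cite[Proposition 5.1]{TW}, it also shows that $\cO_{n+1}\otimes D\cong\cO_{m+1}$ for some $m\geq1$ whenever $D$ satisfies the UCT.

For $*$-homomorphisms $\tau:B\to\M_k(\cQ(I))$ and $\tau':B\to\M_l(\cQ(I))$, we write $\tau\sim\tau'$ if $\tau'=\Ad\pi(U)\circ\tau$ for a unitary $l\times k$ matrix $U$ over $\cM(I)$.
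We need the unital absorption theorem of G.~Elliott and D.~Kucerovsky.

\begin{thm}[{\cite[Theorem 6]{EK}}]\label{EK}
Let $I$ be separable and stable, let $B$ be separable, unital and nuclear, and let $\tau:B\to\cQ(I)$ be a unital embedding.
Suppose that for every $c\in\pi^{-1}(\tau(B))\setminus I$, the algebra $\overline{cIc^*}$ contains a stable C*-subalgebra which is full in $I$.
Then $\tau\oplus(\pi\circ\rho)\sim\tau$ for every unital $*$-homomorphism $\rho:B\to\M_k(\cM(I))$.
\end{thm}

\subsection{Fields and automorphism groups}

A \emph{field of $A$} over $X$ is the section algebra of a locally trivial bundle with fibre $A$ and structure group $\Aut(A)$, which carries the point-norm topology.
Maps between fields are $C(X)$-linear.
We identify continuous maps $X\to\Aut(A)$ with automorphisms of the trivial field $C(X)\otimes A$.
Fields of $A$ over a finite CW complex are classified by $[X,\BAut(A)]$.
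The field over $S^{k+1}$ with clutching function $\alpha:S^k\to\Aut(A)$ is trivial if and only if $\alpha$ extends over the disc.

Every separable unital continuous field with fibres $\cO_{n+1}$ over a finite CW complex is a field in this sense \cite[Theorem 1.1]{D2}.
Let $\End(\cO_{n+1})$ be the space of unital endomorphisms.
The next result is used only in Lemma \ref{rigid}.

\begin{thm}[{\cite[Theorem 7.4 and its proof]{D2}}]\label{Dad}
The inclusion $\Aut(\cO_{n+1})\subset\End(\cO_{n+1})$ is a weak homotopy equivalence of path connected spaces.
\end{thm}

\subsection{The theorem of Dadarlat and Pennig}

The isomorphism classes of fields of $\K\otimes D$ form the group $E^1_D(X)=[X,\BAut(\K\otimes D)]$, whose zero is the trivial field \cite{DP}.
The group $K_0(C(X)\otimes\K\otimes D)=K_0(C(X)\otimes D)$ is a ring.
Its unit $1$ is the class of $p:=1_{C(X)}\otimes e\otimes1_D$.

\begin{thm}[{\cite[Theorem 2.22]{DP}}]\label{DP}
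Let $D\neq\mathbb C$ be strongly self-absorbing and let $X$ be a finite CW complex.
The map
\[
[X,\Aut(\K\otimes D)]\ni[\gamma]\mapsto[\gamma(p)]_0\in K_0(C(X)\otimes D)
\]
is injective.
If $X$ is connected and $x\in X$, its image contains every class whose value at $x$ is $1\in K_0(D)$.
\end{thm}

\section{The weak homotopy equivalence}

In this section we prove the following theorem, which contains \cite[Corollary 3.15]{S1}.

\begin{thm}\label{whe}
Let $D\neq\mathbb C$ be a strongly self-absorbing C*-algebra such that $\cO_{n+1}\otimes D\cong\cO_{m+1}$ for some $m\geq1$.
Then $q:\Aut(E_{n+1}\otimes D)\to\Aut(\cO_{n+1}\otimes D)$ is a weak homotopy equivalence.
\end{thm}

\subsection{The index of an extension}

Let $I=A\otimes\K$ with $A$ unital and separable.
The algebra $\cM(I)\supset\cM(\K)$ has a unitary row $W_k$ of each length $k\geq1$.
For a unitary $l\times k$ matrix $s$ over $\cQ(I)$, put
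\[
\ind(s):=-\delta\big([\pi(W_l)\,s\,\pi(W_k)^*]_1\big)\in K_0(I).
\]
Up to sign, this is the usual Fredholm index of a lift of $s$.
It does not depend on the two rows, since any two unitary rows of the same length differ by a unitary of $\cM(I)$.
Hence it is natural for nondegenerate $*$-homomorphisms $I\to I'$.
It is also homotopy invariant, and
\[
\ind(st)=\ind(s)+\ind(t),\qquad \ind(s\oplus1)=\ind(s).
\]
For the second formula, use the rows $W_2(W_l\oplus1)$ and $W_2(W_k\oplus1)$.
If $s$ lifts to a row $T$ with $T^*T=1_k$, then $TW_k^*$ is an isometry, and so $\ind(s)=[1-TT^*]_0$.

For a unital $*$-homomorphism $\tau:\cO_{m+1}\to\cQ(I)$, we put $\ind(\tau):=\ind(\tau(\mathbb S))$.

\begin{prop}\label{class}
If $\tau_1,\tau_2:\cO_{m+1}\to\cQ(I)$ are unital and $\ind(\tau_1)=\ind(\tau_2)$, then $\tau_1\sim\tau_2$.
\end{prop}

\begin{proof}
We first check that Theorem \ref{EK} applies to each $\tau_i$, by the argument of \cite{Lin} and \cite[Lemma 2.6]{S1}.
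Let $c\in\pi^{-1}(\tau_i(\cO_{m+1}))\setminus I$.
As $\cO_{m+1}$ is simple and purely infinite, there is $y\in\cM(I)$ with $a:=y^*c^*cy-1\in I$.
An isometry $V\in\cM(\K)$ whose range is orthogonal to a large finite rank projection satisfies $\|V^*aV\|<1$.
Then $R:=cyV(1+V^*aV)^{-1/2}$ is an isometry in $\cM(I)$, so $RIR^*\subset cIc^*$ is stable and full in $I$.

Write $W_{m+1}=(w_1,\dots,w_{m+1})$ and $u_i:=\tau_i(\mathbb S)\pi(W_{m+1})^*$, so that $\tau_i(S_j)=u_i\pi(w_j)$.
Since $\delta$ is injective, $[u_1]_1=[u_2]_1$.
Hence, for large $k$ and $v:=u_1^*\oplus1_{k-1}$, both $u_1\oplus v$ and $v\oplus u_2$ are connected to the identity in the unitary group of $\M_{k+1}(\cQ(I))$.
They therefore lift to unitaries $U_1,U_2\in\M_{k+1}(\cM(I))$.
Define $\sigma:\cO_{m+1}\to\M_k(\cQ(I))$ by $\sigma(S_j)=v(\pi(w_j)\otimes1_k)$.
The unital $*$-homomorphisms $S_j\mapsto U_i(w_j\otimes1_{k+1})$, $i=1,2$, lift $\tau_1\oplus\sigma$ and $\sigma\oplus\tau_2$ respectively.
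Applying Theorem \ref{EK} twice, we get
\[
\tau_1\sim\tau_1\oplus(\sigma\oplus\tau_2)=(\tau_1\oplus\sigma)\oplus\tau_2\sim\tau_2.\qedhere
\]
\end{proof}

\subsection{Lifting trivializations}

Let $D$ and $m$ be as in Theorem \ref{whe}, and write
\[
J:=\K\otimes D,\qquad E:=E_{n+1}\otimes D\subset\cM(J),\qquad B:=E/J=\cO_{n+1}\otimes D\subset\cQ(J).
\]

\begin{lem}\label{unit}
The number $d:=n/m$ is an integer, and every unitary row $s$ of length $m+1$ over $B$ satisfies $d\cdot\ind(s)=1$ in $K_0(J)$.
\end{lem}

\begin{proof}
The class $[1_B]_0$ has order $m$ and comes from $K_0(\cO_{n+1})$, so $m$ divides $n$.
The product
\[
t:=s\,(s\oplus1_m)(s\oplus1_{2m})\cdots(s\oplus1_{(d-1)m})
\]
is a unitary row of length $dm+1=n+1$ and of index $d\cdot\ind(s)$.
The canonical row $\pi(\mathbb T\otimes1_D)$ has the same length, and its index is $[e\otimes1_D]_0=1$.
The two rows differ by the unitary $t\,\pi(\mathbb T\otimes1_D)^*\in B$, which has index $0$ because $K_1(B)=0$.
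\end{proof}

Let $X$ be a finite CW complex and $I:=C(X)\otimes J$, so that $C(X)\otimes E\subset\cM(I)$ and $C(X)\otimes B\subset\cQ(I)$.
Fix an isomorphism $B\cong\cO_{m+1}$, and put $\Ind(\tau):=d\cdot\ind(\tau)$ for unital $\tau:B\to\cQ(I)$.
By Lemma \ref{unit}, $d$ is invertible in $K_0(D)$, and hence in the ring $K_0(I)$.
So Proposition \ref{class} holds with $\Ind$ in place of $\ind$.
The map $\tau_0(b):=1_{C(X)}\otimes b$ has $\Ind(\tau_0)=1=[p]_0$, and naturality gives
\begin{equation}\label{key}
\Ind(\tilde\gamma\circ\tau_0)=[\gamma(p)]_0\qquad\text{for every continuous }\gamma:X\to\Aut(J).
\end{equation}

By the \emph{ideal} of a field $\cE$ of $E$ we mean the subfield $\cJ$ with fibre $J$.
It is essential in $\cE$, and $\cE/\cJ$ is a field of $B$.

\begin{prop}\label{lift}
Let $X$ be connected, and let $\cE$ be a field of $E$ over $X$ whose ideal $\cJ$ is trivial.
Then every isomorphism of fields $\psi:C(X)\otimes B\to\cE/\cJ$ lifts to an isomorphism of fields $C(X)\otimes E\to\cE$.
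\end{prop}

\begin{proof}
Fix $x\in X$ and an isomorphism $\cE_x\cong E$.
Choose a trivialization $\cJ\cong I$.
After composing it with a constant automorphism, we may assume that the two identifications agree on $\cJ_x$.
Now $\cE\subset\cM(I)$, $\cE/\cJ\subset\cQ(I)$, and evaluation at $x$ maps $\cE/\cJ$ onto $B\subset\cQ(J)$.

Put $\tau:=\psi\circ\tau_0:B\to\cQ(I)$.
By Lemma \ref{unit}, the value of $\Ind(\tau)$ at $x$ is $1$.
By Theorem \ref{DP} and \eqref{key}, there is an automorphism $\gamma$ of the field $I$ with $\Ind(\tilde\gamma\circ\tau_0)=\Ind(\tau)$.
Proposition \ref{class} allows us to replace $\gamma$ by $\Ad U\circ\gamma$, for a unitary $U\in\cM(I)$, so that $\tilde\gamma\circ\tau_0=\tau$.
Since $\tilde\gamma$ and $\psi$ are $C(X)$-linear, they agree on all of $C(X)\otimes B$.
The extension of $\gamma$ to $\cM(I)$ therefore maps $C(X)\otimes E=\pi^{-1}(C(X)\otimes B)$ onto $\cE=\pi^{-1}(\cE/\cJ)$, and it lifts $\psi$.
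\end{proof}

\begin{proof}[Proof of Theorem \ref{whe}]
Since $q$ is a homomorphism of topological groups, it suffices to show that $\pi_k(q)$, based at the identity, is surjective and has trivial kernel for every $k\geq0$.

Let $\beta:(S^k,x)\to(\Aut(B),\mathrm{id})$ be continuous.
Proposition \ref{lift}, applied to the trivial field over each component of $S^k$, gives $\alpha:S^k\to\Aut(E)$ with $q\circ\alpha=\beta$.
Then $y\mapsto\alpha_y\alpha_x^{-1}$ is a based lift of $\beta$, so $\pi_k(q)$ is surjective.

Let $\alpha:(S^k,x)\to(\Aut(E),\mathrm{id})$ be such that $\beta:=q\circ\alpha$ is null-homotopic, and let $\gamma:S^k\to\Aut(J)$ be the restriction of $\alpha$ to the ideal.
The map $\tilde\gamma\circ\tau_0=\beta\circ\tau_0$ is homotopic to $\tau_0$.
Hence $[\gamma(p)]_0=1$ by \eqref{key}, and $\gamma$ is null-homotopic by Theorem \ref{DP}.
The field over $S^{k+1}$ with clutching function $\alpha$ thus has trivial ideal and trivial quotient.
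It is trivial by Proposition \ref{lift}, so $\alpha$ extends over the disc.
\end{proof}

\section{The invariant and its zero set}

\subsection{The definition of $\mathfrak b_D$}

Let $X$ be a finite CW complex.
By Theorem \ref{whe}, the map $\BAut(E)\to\BAut(B)$ is a weak homotopy equivalence.
So every field of $B$ over $X$ is the quotient of a field of $E$, which is unique up to isomorphism.

\begin{dfn}[{\cite[Definition 4.1]{S1}}]
For a field $\cO$ of $\cO_{n+1}$ over $X$, let $\cE$ be the field of $E$, with ideal $\cJ$, such that $\cE/\cJ\cong\cO\otimes D$.
Put $\mathfrak b_D(\cO):=[\cJ]\in E^1_D(X)$.
\end{dfn}

\subsection{The zero set of $\mathfrak b_{M_{(n)}}$}

From now on $D=M_{(n)}$ and $X$ is connected.
For a Hermitian vector bundle $F$ of rank $k\geq2$, Pimsner's construction \cite{Pim} gives an extension
\[
0\to\mathcal K_F\to\mathcal T_F\to\cO_F\to0
\]
of fields with fibres $\K$, $E_k$ and $\cO_k$.
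The vacuum projection in $\mathcal K_F$ has rank one in every fibre, so $\mathcal K_F$ is trivial by the Dixmier--Douady theorem \cite{DD}.

We use the universal property of $\cO_F$ in the following form.
Let $F$ be the range of a projection $f\in\M_l(C(X))$, and let $A$ be a unital field with structure map $\theta:C(X)\to A$.
Suppose that $\theta(f)$ is Murray--von Neumann equivalent to $1_A$, say $v^*v=\theta(f)$ and $vv^*=1_A$ for a row $v$.
Then $\xi\mapsto v\theta(\xi)$ is a covariant representation of the module $fC(X)^l$, and it defines a unital map of fields $\cO_F\to A$.

We can now state the main theorem of \cite{S1}.

\begin{thm}[{\cite[Theorem 4.10]{S1}}]\label{main}
Let $\cO$ be a field of $\cO_{n+1}$ over a finite connected CW complex $X$.
Then $\mathfrak b_{M_{(n)}}(\cO)=0$ if and only if $\cO\cong\cO_F\otimes M_{(n)}$ for a vector bundle $F$ of rank $nr+1$ with $r\geq1$ and $\gcd(n,r)=1$.
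\end{thm}

We need one lemma for each direction.
The first is also proved in \cite[Proposition 4.4]{S1}.

\begin{lem}\label{fibre}
If $r\geq1$ and $\gcd(n,r)=1$, then $E_{nr+1}\otimes D\cong E_{n+1}\otimes D$.
\end{lem}

\begin{proof}
By \eqref{KP}, the two algebras are the preimages in $\cM(J)$ of the ranges of unital maps $\tau_r,\tau_1:\cO_{n+1}\to\cQ(J)$.
Lemma \ref{unit}, applied with $(nr,n)$ and $(n,n)$ in place of $(n,m)$, gives $r\cdot\ind(\tau_r)=1=\ind(\tau_1)$.
An automorphism $\gamma$ of the form $\K\otimes D\cong\K\otimes(\M_r\otimes D)=(\K\otimes\M_r)\otimes D\cong\K\otimes D$ multiplies $K_0(J)=\Z_{(n)}$ by $r$.
Hence $\tilde\gamma\circ\tau_r\sim\tau_1$ by Proposition \ref{class}, and some $\Ad U\circ\gamma$ maps one preimage onto the other.
\end{proof}

\begin{lem}\label{rigid}
Let $\cO$ and $\cO'$ be fields of $\cO_{n+1}$ over $X$.
If there is a unital map of fields $\cO\to\cO'$, then $\cO\cong\cO'$.
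\end{lem}

\begin{proof}
Let $H\to X$ be the bundle whose fibre at $x$ consists of the unital $*$-homomorphisms $\cO_x\to\cO'_x$, and let $P\subset H$ be the subbundle of isomorphisms.
The inclusion is a weak homotopy equivalence on each fibre by Theorem \ref{Dad}, and hence on the total spaces.
The given section of $H$ is therefore homotopic to a map $X\to P$, whose projection to $X$ is homotopic to the identity.
Lifting this last homotopy to $P$, we obtain a section of $P$, that is, an isomorphism $\cO\cong\cO'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\cO\cong\cO_F\otimes D$ with $F$ as in the statement.
By Lemma \ref{fibre}, $\mathcal T_F\otimes D$ is a field of $E$.
Its quotient is $\cO_F\otimes D\cong\cO_F\otimes D\otimes D\cong\cO\otimes D$, and its ideal $\mathcal K_F\otimes D$ is trivial.
So $\mathfrak b_D(\cO)=0$.

Conversely, let $\cE$ be a field of $E$ with trivial ideal $\cJ$ and quotient $A:=\cO\otimes D$.
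We write $\theta_\cE$ and $\theta_A$ for the structure maps.
Fix $x\in X$ and identify $\cE_x$ with $E$.
Since $\cJ$ is trivial, it contains a projection $p'$ with $p'(x)=e\otimes1_D$.

The map
\[
(\theta_\cE)_*:K^*(X)\otimes\Z_{(n)}\to K_*(\cE)\otimes\Z_{(n)}
\]
is an isomorphism.
Indeed, this holds over a point because $K_0(E)=\Z_{(n)}[1_E]_0\cong\Z_{(n)}$ and $K_1(E)=0$.
It then holds over an open cell by Bott periodicity, and over $X$ by the five lemma and induction on the number of cells.
Clearing denominators, we find $z\in K^0(X)$ and $r\geq1$ prime to $n$ such that
\[
(\theta_\cE)_*(z)=-r[p']_0\quad\text{in }K_0(\cE).
\]
As $[e\otimes1_D]_0=-n[1_E]_0$, evaluation at $x$ shows that $z$ has rank $nr$.
As $p'\in\cJ$, passing to the quotient shows that $(\theta_A)_*(z)=0$.
Multiplying $z$ and $r$ by a large integer prime to $n$, we may assume that $nr\geq\dim X$.
Then $z$ is the class of a vector bundle \cite[Theorem 1.2, p.~112]{H}, given by a projection $g$ over $C(X)$.
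Let $F$ be the range of $f:=g\oplus1$.
It has rank $nr+1$.

Write $\approx$ for Murray--von Neumann equivalence of projections over $A$.
Since $[\theta_A(g)]_0=0$, we have $\theta_A(g)\oplus1_N\approx1_N$ for all large $N$.
Choose such an $N$ prime to $n$.
Using this equivalence $N$ times, we get
\[
\theta_A(f)\otimes1_N\approx\theta_A(g)^{\oplus N}\oplus1_N\approx1_N.
\]
The universal property now gives a unital map of fields $\cO_F\to A\otimes\M_N$.
Since $D\otimes\M_N\otimes D\cong D$, we obtain unital maps
\[
\cO_F\otimes D\longrightarrow A\otimes\M_N\otimes D\cong\cO\otimes D\longleftarrow\cO.
\]
All of these are fields of $\cO_{n+1}$ by \eqref{KP}, so Lemma \ref{rigid} gives $\cO\cong\cO_F\otimes D$.
\end{proof}

\section{An example}

The index also computes the invariant over a suspension.
Let $Y$ be a finite connected CW complex, and let $\cO$ be the field over $SY$ with clutching function $\beta:Y\to\Aut(\cO_{n+1})$.
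Put $u_\beta:=\beta(\mathbb S)\mathbb S^*\in C(Y)\otimes\cO_{n+1}$.
By Proposition \ref{lift}, $\beta\otimes\mathrm{id}_D$ lifts to $\alpha:Y\to\Aut(E)$.
So $\mathfrak b_D(\cO)$ is the class of the field whose clutching function is the restriction $\gamma$ of $\alpha$ to $J$.
The row $T:=\alpha(\mathbb T\otimes1_D)$ lifts $u_\beta\mathbb S\otimes1_D$ and satisfies $T^*T=1_{n+1}$ and $1-TT^*=\gamma(p)$.
Hence
\[
[\gamma(p)]_0=\ind(u_\beta\mathbb S\otimes1_D)=1-\delta([u_\beta\otimes1_D]_1),
\]
which is the formula of \cite[Corollary 5.4]{S1}.

\end{document}
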